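# Generating $N$-photon bound states in polylogarithmic time by cascaded scattering in a nonlinear waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** A photon in a nonlinear waveguide can trigger far-detuned excited emitters and grow into a multiphoton bound state. This cascade has been simulated up to three photons, in a regime where larger bound states barely move. Here, we construct a cascade for every photon number $N$ and bound its error under the full Hamiltonian. In a fixed continuous Kerr waveguide, a static array of $N-1$ giant emitters converts one photon into a forward-moving $N$-photon bound state with fidelity $1-\epsilon$ in a time $O[(\log N)^4/\epsilon^4]$. Each emitter adds a photon and also accelerates the bound state. Other coupling amplitudes produce any superposition of photon numbers up to $N$, whose components then separate in space. The construction carries over to the weakly nonlinear Bose–Hubbard waveguide with resources polynomial in $N$ and $1/\epsilon$. All results are analytical.

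## I. Introduction

Photons that attract each other in a waveguide form bound states, which travel as single particles and open new decay channels for emitters [1,2]. In particular, an emitter too far detuned to decay alone can be triggered by another photon [3]. Li, Kockum, and Wang turned this effect into a cascade [4]. In their Bose–Hubbard waveguide, one excited giant emitter converts a photon into a doublon, and a second converts the doublon into a triplon. Their scattering theory drops the unbound photon states. Their simulations reach 94% conversion in the first stage, and they suggest that the cascade can be continued to higher photon numbers.

Two obstacles stand in the way. First, at strong nonlinearity $U$ and hopping $J$, an $N$-photon bound state hops with the leading-order amplitude $NJ(J/U)^{N-1}/(N-1)!$ [5]. For the value $U=6J$ of Ref. [4], this is about $3\times10^{-12}J$ at $N=10$. Second, fragmentation, backscattering, and the dressing of the emitters produce errors that accumulate along the array.

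Other approaches solve related problems. Chiral emitter chains sort the photons already present in a pulse [6], as recently observed with four qubits [7]. Passive emitters add photons to suitably shaped pulses almost perfectly [8]. Time-dependent couplings give single-mode addition with fidelity above $0.996$, checked numerically for up to five excitations [9]. Driven ensembles can emit programmable photonic states [10]. We know of no earlier error bound for a static photon-addition cascade at arbitrary $N$.

Here, we remove both obstacles. We use a continuous waveguide, in which bound states of any size are mobile, and let the $n$-photon state travel at a velocity proportional to $n$. The transit times through equally spaced emitters then form a harmonic series. Starting from one photon and bare excited emitters, the array produces

$$
|\Psi_{\rm out}\rangle=\sum_{n=1}^N\alpha_n\,|n\text{-photon bound state}\rangle\,|\underbrace{g\cdots g}_{n-1}e\cdots e\rangle \tag{1}
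$$

for any chosen amplitudes $\alpha_n$. Fidelity $1-\epsilon$ is reached in a time

$$
T=O\!\left(\frac{\ell^4}{\epsilon^4}+\frac{\ell^2\sqrt{\bar n}}{\epsilon^2}\right),\qquad \ell=1+\ln N,\quad \bar n=\sum_{n<N}n|\alpha_n|^2 . \tag{2}
$$

This is polylogarithmic in $N$ for the pure $N$-photon state, where $\bar n=0$, and sublinear for every superposition.

Section II defines the array. Section III treats the passage of a bound state through one emitter, and Sec. IV bounds the error of the whole cascade. Section V derives the generation times and returns to the Bose–Hubbard waveguide. Section VI discusses the limits of the result.

## II. Model

### A. Excited giant emitters in a continuous Kerr waveguide

We take $N-1$ two-level emitters with coupling profiles $g_j(x)$:

$$
H=H_w+\sum_{j=1}^{N-1}\left[\omega_j\sigma_j^+\sigma_j^-+\sigma_j^-b^\dagger(g_j)+\sigma_j^+b(g_j)\right],
$$

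$$
H_w=\int dx\left[\partial_x\psi^\dagger\partial_x\psi-\psi^\dagger\psi^\dagger\psi\psi\right],\qquad b^\dagger(f)=\int dx\,f\psi^\dagger . \tag{3}
$$

The dispersion and Kerr constant fix the units and do not depend on $N$. We work in the sector with $N$ excitations, where $H$ is defined by its quadratic form.

On $m$ photons, $H_w=-\sum_i\partial_i^2-W$ with $W=2\sum_{i<l}\delta(x_i-x_l)$. Separating the center of mass $X$ gives

$$
H_w=-\partial_X^2/m+e_m+B_m,\qquad e_m=-m(m^2-1)/12,
$$

where $B_m$ acts on the relative coordinates. We use two known facts. The bound state [11,12]

$$
\chi_m=\sqrt{(m-1)!/m}\;\exp\Big(-\tfrac12\sum_{i<l}|x_i-x_l|\Big) \tag{4}
$$

is normalized and obeys $B_m\chi_m=0$. By completeness of the Bethe states [13], $B_m\ge\mu_m=m(m-1)/4$ on the orthogonal complement of $\chi_m$. Integrals over configurations modulo translations are written $\int_{\rm rel}$.

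### B. Emitter array and initial conditions

We assign to the $n$-photon bound state the momentum, velocity, and energy

$$
K_n=\frac{n^2}4,\qquad v_n=\frac n2,\qquad E_n=\frac{K_n^2}n+e_n=\frac{n(4-n^2)}{48}.
$$

Emitter $j$ must therefore supply the momentum and energy

$$
q_j=K_{j+1}-K_j=\frac{2j+1}4,\qquad \nu_j=E_{j+1}-E_j=\frac{1-j-j^2}{16}.
$$

All $\nu_j$ lie below the single-photon band. The detuning from a free photon of momentum $q_j$ is $\Lambda_j=q_j^2-\nu_j=5j(j+1)/16$.

The amplitude for adding this photon to the bound state is

$$
F_n=\sqrt{n+1}\int_{\rm rel}\chi_{n+1}(\mathbf x,y)\chi_n(\mathbf x)\,e^{i\sum_i(y-x_i)/4}
=\frac{n!\,(n-1)!}{\prod_{r=1}^n[(r-\frac12)^2+\frac1{16}]}. \tag{5}
$$

Such form factors are known [12,14]. Appendix A verifies Eq. (5) and shows that $2<F_n\le16/5$.

Up to a global phase, any normalized target can be written as

$$
\alpha_n=\cos\Theta_n\prod_{j<n}e^{i\beta_j}\sin\Theta_j,\qquad \Theta_j\in[0,\pi/2],\quad\Theta_N=0 .
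$$

Fix a smooth function $w\ge0$ supported in $(-\frac14,\frac14)$ with $\int w=1$. For an emitter spacing $L$, define

$$
\theta_j(x)=\Theta_j\int_{-\infty}^{x/L-j}w,\qquad \Omega_j=ie^{i\beta_j}\sqrt{v_jv_{j+1}}\,\theta_j',\qquad \eta_j=-\frac{\Omega_j}{\Lambda_jF_j}.
$$

The couplings and frequencies of the emitters are then

$$
h_j=\eta_je^{iq_jx},\qquad g_j=(\nu_j+\partial_x^2)h_j\equiv\gamma_je^{iq_jx},\qquad \omega_j=\nu_j-\langle g_j,h_j\rangle . \tag{6}
$$

The frequency $\omega_j$ is real. Emitter $j$ couples only within $|x-jL|\le L/4$, and we call $|x-jL|<L/2$ *cell $j$*.

For the pulse, fix a smooth function $p_0$ supported in $(0,1)$ with $\|p_0\|=1$, and set $p(t)=\tau^{-1/2}p_0(t/\tau)$. Define the arrival times and wave packets

$$
T_n(X)=t_n+\frac{X-nL}{v_n},\qquad t_n=\sum_{i\le n}\frac L{v_i}\le2L\ell,\qquad
|n,t\rangle=\frac{p(t-T_n(X))}{\sqrt{v_n}}\,e^{iK_nX}\chi_n .
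$$

Let $S_n=\{n,\dots,N-1\}$ and $\sigma_S^+=\prod_{j\in S}\sigma_j^+$. The input and target states are

$$
\Psi_{\rm in}=\sigma^+_{S_1}|1,0\rangle,\qquad \Psi_{\rm out}(t)=\sum_n\alpha_n\sigma^+_{S_n}|n,t\rangle . \tag{7}
$$

Throughout, $C$ and $O(\cdot)$ denote constants independent of $N,\alpha,L,\tau,t$. We assume

$$
L\ge C_0\ell^2,\qquad\tau\ge L\ell, \tag{8}
$$

with $C_0$ a sufficiently large constant. For $k\le2$, the definitions give

$$
|\partial^k\Omega_j|+|\partial^k\gamma_j|\le\frac{Cj}{L^{1+k}},\quad|\partial^k\eta_j|\le\frac C{jL^{1+k}},\quad\gamma_j=\frac{\Omega_j}{F_j}+O(L^{-2}),\quad|\omega_j-\nu_j|\le\frac CL . \tag{9}
$$

### C. Dressed emitters

Equation (6) makes $h_j$ the exact photon cloud of emitter $j$. The cloud has compact support, as for giant-atom bound states in the continuum [15]. Define

$$
\mathcal D_j=\sigma_j^++b^\dagger(h_j),\qquad\mathcal D_S=\prod_{j\in S}\mathcal D_j,\qquad\mathcal W_j=2\int dx\,h_j\psi^\dagger\psi^\dagger\psi .
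$$

Direct calculation gives $[H,\mathcal D_j]=\nu_j\mathcal D_j-\mathcal W_j-2b^\dagger(g_j)\sigma_j^+\sigma_j^-$. Different clouds have disjoint supports. Hence, for any photon state $Y$ with all emitters in the ground state,

$$
\begin{aligned}
H\mathcal D_SY={}&\mathcal D_S\Big(H_w+\sum_{j\in S}\nu_j\Big)Y+\sum_{j\notin S}\mathcal D_S\sigma_j^+b(g_j)Y\\
&+\sum_{j\in S}\mathcal D_{S\setminus j}\left[-\mathcal W_j+\sigma_j^+b^\dagger(h_j)b(g_j)\right]Y .
\end{aligned} \tag{10}
$$

Taking $Y$ to be the vacuum shows that the dressed, fully excited array is an exact eigenstate. It can wait for the trigger photon indefinitely.

The dressing is weak uniformly in $N$. We have $\|h_j\|^2\le C/(j^2L)$ and $\|\mathcal D_SY\|^2=\langle Y,\prod_{j\in S}[1+b(h_j)b^\dagger(h_j)]Y\rangle$. If $S\subset S_n$ and $Y$ has at most $n+1$ photons, this product is at most

$$
\exp\Big[\sum_{j\ge n}\|h_j\|^2+(n+1)\max_{j\ge n}\|h_j\|^2\Big]\le e^{C/(nL)} .
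$$

Since $(\mathcal D_S-\sigma_S^+)Y$ is orthogonal to $\sigma_S^+Y$, it follows that

$$
\|\mathcal D_SY\|\le C\|Y\|,\qquad\|(\mathcal D_S-\sigma_S^+)Y\|\le C(nL)^{-1/2}\|Y\| . \tag{11}
$$

## III. Scattering at a single emitter

### A. Overview and leading-order state

We build an approximate solution of the Schrödinger equation and bound its residual, in the spirit of adiabatic perturbation theory [16]. The work lies in making the bounds uniform in the photon number.

The leading-order envelopes are

$$
u_n=A_n(X)\frac{p(t-T_n(X))}{\sqrt{v_n}},\qquad A_n=\cos\theta_n\prod_{j<n}e^{i\beta_j}\sin\theta_j,\qquad\theta_N=0 .
$$

With $\Omega_0=\Omega_N=0$, differentiation gives

$$
i(\partial_t+v_n\partial_X)u_n=\Omega_{n-1}u_{n-1}+\Omega_n^*u_{n+1}+\xi_n . \tag{12}
$$

The walk-off term $\xi_n$ arises only because $T_n\neq T_{n\pm1}$. On emitter $j$ we have $|T_j-T_{j+1}|\le L/[2j(j+1)]$, so $|\xi_j|+|\xi_{j+1}|\le C(j\tau)^{-3/2}$ there. For $t\ge4\tau$, every $\xi_n$ vanishes and $A_n=\alpha_n$ on the support of the $n$th pulse.

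Let $\varrho=\max_ix_i-\min_ix_i$ be the diameter of a configuration. Choose a smooth even function $\phi$ with values in $[0,1]$, equal to $1$ on $[-\frac1{32},\frac1{32}]$ and to $0$ outside $[-\frac1{16},\frac1{16}]$. Set $\Xi_k=\prod_{i<l}\phi[(x_i-x_l)/(kL)]$ for $k=1,2$, so that $\Xi_2=1$ on the support of $\Xi_1$. The leading-order photon states are

$$
\Phi_n=u_n\,e^{iK_nX}\,\Xi_1\chi_n .
$$

The cutoff prevents a bound state from touching two emitters at once.

A *stage* $(n,j)$, with $n\le j<N$, is the passage of the $n$-photon state through emitter $j$. It is *resonant* if $j=n$ and a *spectator* stage if $j>n$. Define

$$
a_{nn}=(n\tau)^{-1/2},\qquad a_{nj}=|\alpha_n|(n\tau)^{-1/2}\ \ (j>n),\qquad M_{nj}=\sqrt L\,a_{nj}.
$$

In cell $j$ we have $|u_n|\le Ca_{nj}$, and each derivative in $X$ or $t$ contributes a further factor $C/L$. The same holds for $u_{n+1}$ when $j=n$. Thus $CM_{nj}$ bounds the norm of the envelope in that cell.

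### B. Local response of a bound state

Fix a stage, put $\kappa=n/(16\ell)$, and write $\|Y\|_\lambda=\|e^{\lambda\varrho}Y\|$. Under $|\chi_m|^2$, the gaps between neighboring photons are independent exponential variables with rates $l(m-l)$. For $m\in\{n,n+1\}$, the sum $\sum_l4\kappa/[l(m-l)]$ is at most $\frac12$. Therefore

$$
\|\chi_m\|_{2\kappa}^2=\prod_{l=1}^{m-1}\Big[1-\frac{4\kappa}{l(m-l)}\Big]^{-1}\le2 . \tag{13}
$$

Let $Y$ have $m\le n+1$ photons and let $f$ be supported in one cell. Then

$$
\|b(f)Y\|_\lambda\le C\sqrt\ell\,\|f\|_\infty\|Y\|_{\lambda+\kappa}\ \ (m\ge2),\qquad
\|b^\dagger(f)Y\|\le C\sqrt L\,\|f\|_\infty\|Y\|_\kappa . \tag{14}
$$

The first bound is the Cauchy–Schwarz inequality in the annihilated coordinate $y$, using $\int e^{-2\kappa|y-x_1|}dy=1/\kappa$ and $m/\kappa\le32\ell$. The second follows from $\|b^\dagger(f)Y\|^2=\|f\|^2\|Y\|^2+\|b(f)Y\|^2$.

The operator $\mathcal W_j$ produces contact sources $s[f]$ in the relative space of $n+1$ photons, defined by

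$$
\langle\zeta,s[f]\rangle=2n\sqrt{n+1}\int_{\rm rel}\zeta^*(\mathbf x,x_1)f(\mathbf x)\chi_n(\mathbf x).
$$

Let $\mathsf K$ be the relative kinetic energy of $m$ photons. Scaling gives $\mathsf K-2W\ge4e_m$, so

$$
W\le B_m+3|e_m|,\qquad\mathsf K\le2B_m+2|e_m| . \tag{15}
$$

For $m=n+1$, we have $\langle\zeta,W\zeta\rangle=n(n+1)\int_{\rm rel}|\zeta(\mathbf x,x_1)|^2$. Cauchy–Schwarz then gives

$$
|\langle\zeta,s[f]\rangle|\le Cn^2\|f\chi_n\|\,[\zeta],\qquad[\zeta]^2\equiv\|\zeta\|^2+n^{-3}\langle\zeta,B_m\zeta\rangle . \tag{16}
$$

**Lemma.** *Let $m\in\{n,n+1\}$, $m\ge2$, and $D\ge0$. Suppose that $|\langle e^{\kappa\min(\varrho,R)}\zeta,s\rangle|\le G[\zeta]$ for all $\zeta$ and all $R\ge0$.*

- *If $D>0$, let $(B_m+D)z=s$ and $\Gamma=\min(D,n^2)$.*
- *If $D=0$, let $B_mz=s-\langle\chi_m,s\rangle\chi_m$ with $z\perp\chi_m$, and $\Gamma=n^2$.*

*Then $\|z\|_\kappa+n^{-3/2}\|\nabla z\|_\kappa\le CG/\Gamma$.*

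The proof is in Appendix B. The hypothesis holds with $G=Cn^2\|f\chi_n\|_\kappa$ for a contact source, and with $G=\|s\|_\kappa$ for a square-integrable source.

### C. Corrections to the scattering state

**Emission.** Write $\mathcal W_j\Phi_n=e^{i(K_n+q_j)X}s_{nj}(X,t)$. Then $s_{nj}=s[f]$, where $f$ equals $\eta_j(x_1)\,u_n(\sum_{i\le n}x_i/n,t)\,\Xi_1$ times a translation-invariant phase. Hence $G\le Cn^2a_{nj}/(jL)$.

The detuning from the $(n+1)$-photon bound state is

$$
\begin{aligned}
D_{nj}&=\frac{(K_n+q_j)^2}{n+1}+e_{n+1}-E_n-\nu_j\\
&=\frac{j-n}{16}\left[5(j+n+1)-4n-\frac{4n(j-n)}{n+1}\right].
\end{aligned}
$$

Thus $D_{nn}=0$, and $D_{nj}\ge j(j-n)/16$ for every spectator stage.

At each $(X,t)$, let $z_{nj}$ be the solution in the Lemma with source $s_{nj}$ and $D=D_{nj}$. Set $Z_{nj}=e^{i(K_n+q_j)X}\Xi_2z_{nj}$. Then

$$
\|Z_{nj}\|_\kappa\le\frac{CM_{nj}}{r_{nj}L},\qquad r_{nn}=n,\quad r_{nj}=j-n\ \ (j>n). \tag{17}
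$$

**Reabsorption.** Write $b(g_n)\Phi_{n+1}=e^{iK_nX}\tilde s_n(X,t)$. The argument for Eq. (14) gives $\|\tilde s_n\|_\kappa\le C\sqrt\ell\,na_{nn}/L$. For $n\ge2$, let $y_n$ be the solution in the Lemma with source $-\tilde s_n$ and $D=0$. Set $Y_n=e^{iK_nX}\Xi_2y_n$ and $Y_1=0$. Then

$$
\|Y_n\|_\kappa\le C\sqrt\ell\,M_{nn}/(nL). \tag{18}
$$

Both corrections are linear in their sources. Each derivative of $z_{nj}$ or $y_n$ in $X$ or $t$ therefore contributes a factor $C/L$. All photons of $Z_{nj}$ lie within $L/4+L/16+L/8$ of $jL$, hence in cell $j$. Likewise, all photons of $Y_n$ lie in cell $n$.

**Cutoff tails.** Replacing a cutoff by $1$, or differentiating it, produces terms supported in $\varrho\ge L/32$. By Eq. (13) and the Lemma, all such terms together have norm at most $CN^Ce^{-L/(512\ell)}$. By Eq. (8), this is at most $CL^{-2}$. We call these terms *tails*.

**Resonant projections.** The bound-state components of the two resonant sources remain uncancelled. Up to tails, they are

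$$
\langle\chi_{n+1},s_{nn}\rangle=-\Omega_nu_n+O(\ell a_{nn}/L^2),\qquad
\langle\chi_n,\tilde s_n\rangle=\Omega_n^*u_{n+1}+O(\ell^{3/2}a_{nn}/L^2). \tag{19}
$$

To see this, evaluate all envelopes at $X$. This moves their arguments by at most $\varrho$, and $\|\varrho\chi_m\|_\kappa\le C\ell/n$. Equations (16) and (14) then give the stated errors. The second projection becomes $F_n\gamma_n^*u_{n+1}$, and Eq. (9) applies.

For the first projection, take the plane-wave state $\Phi=e^{iK_nX}\chi_n$. It obeys

$$
(H_w-E_n-q_n^2)\,b^\dagger(e^{iq_nx})\Phi=-2\int dx\,e^{iq_nx}\psi^\dagger\psi^\dagger\psi\,\Phi .
$$

Pair this identity with $\chi_{n+1}$, whose energy at momentum $K_{n+1}$ is $E_{n+1}$. The contact matrix element is then $\Lambda_nF_n$, and $\Lambda_nF_n\eta_n=-\Omega_n$.

## IV. Cascaded scattering process

### A. Residual of the full state

Our approximate solution is

$$
\Psi(t)=\sum_n\mathcal D_{S_n}\Phi_n+\sum_{n\le j<N}\mathcal D_{S_n\setminus j}Z_{nj}+\sum_{n<N}\sigma_n^+\mathcal D_{S_{n+1}}Y_n .
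$$

Let $\mathcal L_E=H_w-E-i\partial_t$. Using Eq. (10), the support properties above, and $E_n+\sum_{j\in S_n}\nu_j=E_N$, the residual $\mathcal R=(H-E_N-i\partial_t)\Psi$ is exactly

$$
\begin{aligned}
\mathcal R={}&\sum_n\mathcal D_{S_n}\mathcal L_{E_n}\Phi_n\\
&+\sum_{n\le j}\mathcal D_{S_n\setminus j}\Big\{\mathcal L_{E_n+\nu_j}Z_{nj}-\mathcal W_j\Phi_n+\sigma_j^+\big[b^\dagger(h_j)b(g_j)\Phi_n+b(g_j)Z_{nj}\big]\Big\}\\
&+\sum_{n<N}\mathcal D_{S_{n+1}}\Big\{\sigma_n^+\big[(\mathcal L_{E_n}+\omega_n-\nu_n)Y_n+b(g_n)\Phi_{n+1}\big]+b^\dagger(g_n)Y_n\Big\}.
\end{aligned} \tag{20}
$$

Up to tails, the three operators $\mathcal L$ act as follows:

- On $\Phi_n$, the envelope $u_n$ is replaced by $-i(\partial_t+v_n\partial_X)u_n-u_n''/n$.
- On $z_{nj}$, the action is $B_{n+1}+D_{nj}-i(\partial_t+V\partial_X)-\partial_X^2/(n+1)$, with $V=2(K_n+q_j)/(n+1)\le j$.
- On $y_n$, the action is $B_n-i(\partial_t+v_n\partial_X)-\partial_X^2/n$.

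By construction, the contact sources cancel exactly. Hence $\mathcal R$ is square integrable and $\Psi(t)$ lies in the domain of $H$.

At a resonant stage, the second line of Eq. (20) leaves $+\Omega_nu_n\chi_{n+1}$ by Eq. (19). This cancels the first coupling term of Eq. (12) for $u_{n+1}$. The third line leaves $\sigma_n^+\Omega_n^*u_{n+1}\chi_n$. This cancels the second coupling term for $u_n$, except for the cloud part of $\mathcal D_n=\sigma_n^++b^\dagger(h_n)$.

The table lists all remaining local terms. Their bounds follow from Eqs. (9), (11), (14), and (17)–(19).

| Term | Stages | Norm divided by $CM_{nj}$ |
|---|---|---|
| Envelope derivatives of $Z_{nj}$, and $b(g_j)Z_{nj}$ | all | $\sqrt\ell\,j/(r_{nj}L^2)$ |
| $b^\dagger(h_j)b(g_j)\Phi_n$ | all | $\sqrt\ell\,L^{-3/2}$ |
| Errors in Eq. (19) | resonant | $\ell^{3/2}L^{-2}$ |
| Envelope derivatives of $Y_n$, and $(\omega_n-\nu_n)Y_n$ | resonant | $\sqrt\ell\,L^{-2}$ |
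| $b^\dagger(g_n)Y_n$ | resonant | $\sqrt\ell\,L^{-3/2}$ |
| Cloud part of the $\Omega_n^*u_{n+1}$ term | resonant | $L^{-3/2}$ |
| Parts of $u''$ containing $A'$ or $A''$ | resonant | $L^{-2}$ |
| Walk-off (only for $t<4\tau$) | resonant | $1/(n\tau)$ |

The second row needs a separate argument for $n=1$, where the first bound in Eq. (14) does not apply. There $q_j-K_1=j/2$, and one integration by parts gives $|\langle g_j,\Phi_1\rangle|\le Ca_{1j}/L$, which suffices.

Besides the tails, the only other terms are the parts of $u_n''/n$ containing $A_np''$. Their total norm is at most $C\sum_n(nv_n^2\tau^2)^{-1}\le C\tau^{-2}$.

### B. The output field

Every term of stage $(n,j)$ has $n+1$ excitations in cell $j$, one in each other cell of $S_n$, and none elsewhere. This pattern determines $(n,j)$. Different stages are therefore orthogonal, and their errors add in squares.

For the resonant stages, $\sum_nM_{nn}^2\le L\ell/\tau\le1$. A spectator pulse meets at most $Cn\tau/L$ cells at any time. Summing over these cells gives

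$$
\sum_{j>n}M_{nj}^2\le C|\alpha_n|^2,\qquad\sum_{j>n}\frac{j^2}{(j-n)^2}M_{nj}^2\le C|\alpha_n|^2\Big(1+\frac{nL}\tau\Big).
$$

Using $L\ge\ell^2$, we obtain

$$
\|\mathcal R(t)\|\le C\sqrt{\frac{\ell(1+\bar n/\tau)}{L^3}}+C\sqrt{\frac L{\tau^3}}\;\mathbb 1_{t<4\tau}. \tag{21}
$$

**Theorem 1.** *For every $N\ge2$, every target $\alpha$, all $L,\tau$ obeying Eq. (8), and all $t\ge4\tau$,*

$$
\left\|e^{-i(H-E_N)t}\Psi_{\rm in}-\Psi_{\rm out}(t)\right\|\le C\left[\sqrt{\frac L\tau}+t\sqrt{\frac{\ell(1+\bar n/\tau)}{L^3}}\right]. \tag{22}
$$

*Proof.* Duhamel's formula gives $\|e^{-i(H-E_N)t}\Psi(0)-\Psi(t)\|\le\int_0^t\|\mathcal R\|$. By Eq. (21), this is bounded by the right-hand side of Eq. (22).

At $t=0$ the photon lies to the left of all emitters, so $\Psi(0)=\mathcal D_{S_1}|1,0\rangle$. By Eq. (11), this differs from $\Psi_{\rm in}$ by at most $C/\sqrt L$.

For $t\ge4\tau$, we have $\Phi_n=\alpha_n|n,t\rangle$ up to tails. Removing the clouds costs $C\sum_n|\alpha_n|/\sqrt{nL}\le C\sqrt{\ell/L}$. Removing all $Z_{nj}$ and $Y_n$ costs at most $C\sqrt\ell/L$. Since $t\ge L\ell$, these errors are absorbed in the second term of Eq. (22). ∎

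The bound includes fragmentation, backscattering, emitter–emitter exchange, and the mismatch between bare and dressed initial states. Reference [4] identifies this mismatch as the cause of its missing 6%. Here its probability is $O(1/L)$ for all emitters together.

## V. Generating spatially separated $N$-photon states

### A. Generation time and sorting

For $0<\epsilon<1$, choose

$$
L=C_0\left(\frac{\ell^3}{\epsilon^3}+\frac{\ell\sqrt{\bar n}}\epsilon\right),\qquad\tau=\frac{L\ell}\epsilon,\qquad t=4\tau .
$$

The square of Eq. (22) is then at most $C\epsilon$. Rescaling $\epsilon$ by a constant proves Eq. (2).

For the pure $N$-photon state, all $\Theta_j=\pi/2$ for $j<N$, so each emitter acts as a $\pi$ pulse. The front of the pulse holds $n$ photons at time $t_n\simeq2L\ln n$. The photon number thus grows exponentially in time.

In a superposition, the tail of the $(n+1)$-photon packet leads the front of the $n$-photon packet by $[t-t_n-(n+1)\tau]/2$. At $t=(N+3)\tau$, all center-of-mass envelopes are separated by at least $\tau/2$. Taking $L=C_0N^2\ell^3/\epsilon^3$ and $\tau=L\ell/\epsilon$ keeps the squared error at $O(\epsilon)$ up to this time.

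The fully sorted state (1) is therefore obtained in a time $O(N^3\ell^4/\epsilon^4)$. Larger photon numbers arrive first, which reverses the order found in Ref. [4].

### B. The Bose–Hubbard waveguide

We now return to the Hamiltonian of Ref. [4],

$$
\begin{aligned}
H_{\rm BH}={}&-\sum_m\Big[J(a_m^\dagger a_{m+1}+\text{H.c.})+\frac U2a_m^\dagger a_m^\dagger a_ma_m\Big]\\
&+\sum_j\Big[\Delta_j\sigma_j^+\sigma_j^-+\sum_m(g_{jm}\sigma_j^-a_m^\dagger+\text{H.c.})\Big].
\end{aligned}
$$

For a lattice spacing $d\le1$, set

$$
J=d^{-2},\qquad U=2/d,\qquad\Delta_j=\omega_j-2J,\qquad g_{jm}=\sqrt d\,g_j(md).
$$

We identify lattice amplitudes with band-limited functions through $f_m=\sqrt d\,f(md)$. Let $\Pi$ project every photon onto momenta $|k|\le\pi/d$.

**Theorem 2.** *There is an absolute exponent $c$ such that, under the assumptions of Theorem 1,*

$$
\left\|e^{-i(H_{\rm BH}+2JN-E_N)t}\Pi\Psi_{\rm in}-\Pi\Psi_{\rm out}(t)\right\|
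$$

*is at most the right-hand side of Eq. (22) plus $CN^ctd^{1/4}$.*

Appendix C proves this. It also shows that $\Pi|n,t\rangle$ lies in the lowest $n$-photon band of the lattice, up to an error $C(N^cd^{1/4}+1/\tau)$.

Choosing $d=(\epsilon/N)^{c'}/C$, with $c'$ a sufficiently large constant, gives fidelity $1-\epsilon$ for any sorted superposition. The ratio $J/U=1/(2d)$, the time $Jt$, and the numbers of cavities traversed and of coupling points are then all polynomial in $N/\epsilon$. The factorial slowdown at strong nonlinearity is thus avoidable within the same model.

## VI. Conclusion

We have extended the photon-addition cascade of Ref. [4] from three photons to any number, with arbitrary amplitudes and an infidelity that can be made as small as desired. The emitters are static and their parameters are given in closed form. The error is controlled without discarding any scattering channel.

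The result has several limits. The polylogarithmic time refers to a continuum with an unbounded band. The design uses a frequency range of order $N^2$, coupling densities up to order $N/L$, and a length $NL$. On a lattice we prove polynomial time, at weak nonlinearity and with many coupling points per emitter, so we make no claim about three-point emitters at $U=6J$. The constants are not evaluated, and we do not claim that the exponents are optimal. As in Ref. [4], we assume the rotating-wave approximation and no loss, and the output photon number is entangled with the emitters.

Including loss and reducing the number of coupling points are the next steps toward an experiment.

## Appendix A: The form factor

In Eq. (5), fix $y=0$. The normalization factors combine to $(n-1)!$, leaving

$$
I=\int d^nx\,\exp\Big[-\sum_{i<l}|x_i-x_l|-\tfrac12\sum_i|x_i|-\tfrac i4\sum_ix_i\Big].
$$

Order the points, with $m$ of them to the right of $0$, and put $z=\frac12+\frac i4$. A gap on the right with $l$ points beyond it integrates to $1/[l(n-l+z)]$. A gap on the left gives the complex conjugate. With $(z)_n$ the rising factorial, the Chu–Vandermonde identity yields

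$$
I=\frac1{|(z)_n|^2}\sum_{m=0}^n\binom nm(z)_{n-m}(z^*)_m=\frac{n!}{|(z)_n|^2}.
$$

This is Eq. (5). The ratio $F_{n+1}/F_n=n(n+1)/[(n+\frac12)^2+\frac1{16}]$ is less than $1$. Hence $F_n$ decreases from $F_1=16/5$ to its limit, the squared modulus of the gamma function at $z$, which is $\pi/\cosh(\pi/4)>2$.

## Appendix B: Proof of the Lemma

Write $B=B_m$, $\chi=\chi_m$, and $\mu=\mu_m$, so that $n^2/8\le\mu\le n^2/2$.

Let $\mathcal E=\langle z,(B+D)z\rangle$. In both cases $\mathcal E\ge\Gamma\|z\|^2/8$. The hypothesis with $R=0$ gives $\mathcal E\le G[z]\le CG\sqrt{\mathcal E/\Gamma}$. Hence $\|z\|\le CG/\Gamma$. It also gives $|\langle\chi,s\rangle|\le G$.

For the weighted bound we use Agmon's method [17]. Put $f=\kappa\min(\varrho,R)$ and $\zeta=e^fz$. Then $|\nabla f|^2\le2\kappa^2\le\mu/4$, and

$$
\langle\zeta,(B+D)\zeta\rangle-\big\||\nabla f|\zeta\big\|^2=\operatorname{Re}\langle e^f\zeta,(B+D)z\rangle\le G[\zeta]+\sqrt2\,G\|\zeta\| .
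$$

The spectral gap implies $B\ge\frac12(B+\mu)-\frac\mu2|\chi\rangle\langle\chi|$. By Eq. (13), $|\langle\chi,\zeta\rangle|\le\sqrt2\|z\|$. Thus $Q=\langle\zeta,B\zeta\rangle+n^2\|\zeta\|^2$ obeys

$$
Q\le Cn^2\|z\|^2+CG\sqrt Q/n ,
$$

which gives $\sqrt Q\le CnG/\Gamma$. Equation (15) gives $\|\nabla\zeta\|^2\le CnQ$. Letting $R\to\infty$ completes the proof. ∎

## Appendix C: The lattice limit

Below, $P$ denotes a bound of the form $CN^c$, which may change from line to line. Let $H_d=H_{\rm BH}+2JN$, acting on the range of $\Pi$, and let $\|f\|_{H^s}=\|(1+\sum_ik_i^2)^{s/2}f\|$.

**Contact terms.** Let $\mathsf t$ denote restriction to $x_1=x_2$. Cauchy–Schwarz in $k_1-k_2$ gives, with constants independent of $N$,

$$
\|\mathsf tf\|\le C\|f\|_{H^{3/4}},\qquad\big\||k_1+k_2|^{1/2}\mathsf tf\big\|\le C\|f\|_{H^1}. \tag{C1}
$$

On band-limited functions, the lattice contact form of a pair is the continuum form $2\langle\mathsf tu,\mathsf tf\rangle$ plus umklapp terms. These couple pair momenta differing by $2\pi/d$, so one of the two has modulus at least $\pi/d$. They are therefore bounded by $Cd^{1/2}\|u\|_{H^1}\|f\|_{H^1}$. For $u=f$, the lattice form is at most twice the continuum form.

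**Resolvents.** The lattice dispersion $(2-2\cos kd)/d^2$ is at least $4k^2/\pi^2$ on the band, and all emitter terms have norm at most $P$. By Eq. (C1) and interpolation, there is a $\lambda\le P$ for which the forms of $H+\lambda$ and $H_d+\lambda$ both dominate $\frac14\|\cdot\|_{H^1}^2$. Denote their inverses by $\mathcal G$ and $\mathcal G_d$.

Let $f=\mathcal G\varphi$. The dual of Eq. (C1) gives $\|Wf\|_{H^{-3/4}}\le P\|\varphi\|$. The equation $(H+\lambda)f=\varphi$ then implies $\|f\|_{H^{5/4}}\le P\|\varphi\|$.

For band-limited $u$, the difference $\langle u,(H_d\Pi-\Pi H)f\rangle$ has three parts:

1. The dispersions differ by at most $d^{1/4}|k|^{9/4}$. This contributes at most $d^{1/4}\|u\|_{H^1}\|f\|_{H^{5/4}}$.
2. The contact forms differ by the umklapp terms and by $2\langle\mathsf tu,\mathsf t(1-\Pi)f\rangle$ for each pair. Since $\|(1-\Pi)f\|_{H^{3/4}}\le d^{1/4}\|f\|_{H^1}$, this contributes at most $Pd^{1/4}\|u\|_{H^1}\|f\|_{H^1}$.
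3. Both $\Pi g_j$ and the band-limited interpolant of the samples of $g_j$ lie within $Cd\|g_j'\|$ of $g_j$. This contributes at most $Pd\|u\|\|f\|$.

Taking $u$ to be $\mathcal G_d$ applied to an arbitrary unit vector, we conclude that

$$
\|\mathcal G_d\Pi-\Pi\mathcal G\|\le Pd^{1/4}. \tag{C2}
$$

**Dynamics.** Let $\psi(t)=e^{-iHt}\mathcal D_{S_1}|1,0\rangle$. By Eq. (10), $H$ acts on $\psi(0)$ as the free one-photon Hamiltonian plus a constant. Hence $\|(H+\lambda)^k\psi(t)\|\le P$ for $k=1,2$.

The state $\psi_d(t)=\mathcal G_d\Pi(H+\lambda)\psi(t)$ is within $Pd^{1/4}$ of $\Pi\psi(t)$, and it satisfies

$$
(i\partial_t-H_d)\psi_d=(\mathcal G_d\Pi-\Pi\mathcal G)(H+\lambda)^2\psi .
$$

Duhamel's formula gives $\|e^{-iH_dt}\Pi\psi(0)-\Pi\psi(t)\|\le P(1+t)d^{1/4}$. Since $\|\psi(0)-\Psi_{\rm in}\|\le C/\sqrt L$, Theorem 2 follows from Theorem 1. ∎

**Lattice bound states.** Equation (C2) also holds for the $n$-photon waveguide without emitters, and $\|(1-\Pi)\mathcal G\|\le Cd$. Both resolvents commute with lattice translations, so their difference is at most $Pd^{1/4}$ at each quasimomentum $K$.

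Take $|K-K_n|\le1$ and $d\le1/P$. The continuum bound state is then a simple eigenvector of $\mathcal G$ at that quasimomentum, separated from the rest of the spectrum by at least $1/P$. The lattice therefore has an isolated lowest eigenvector within $Pd^{1/4}$ of it. Outside this momentum window, the packet $|n,t\rangle$ has norm at most $C/\tau$. This proves the statement following Theorem 2.
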